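\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{exactagain}{Theorem \ref{thm:exact}}

\title{\bf A Constant Number of Extra Conflicts Suffices for EF1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to $n$ agents with additive valuations when certain pairs of goods, the edges $E$ of a conflict graph, should preferably be kept apart. A random allocation violates $|E|/n$ conflicts in expectation, and envy-freeness up to one good (EF1) can force this many violations. Yoneda and Yoneda~\cite{YY26} proved that, for constant $n$, some EF1 allocation has at most $|E|/n+O(|E|^{1-1/(2n-2)})$ violations. We show that the error term can be replaced by a constant that depends only on $n$. The allocation is found in polynomial time for any number of agents, and its error is also $O(n^{10}\sqrt{|E|})$. Further, no error term is needed once the conflict graph has sufficiently many distinct neighbourhoods. For each $n$, this reduces the exact bound $|E|/n$ to finitely many graphs, for which we leave it open.
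\end{abstract}

\section{Introduction}\label{s:intro}

Suppose $m$ indivisible goods must be shared by $n$ agents, and some pairs of goods do not go well together. Two shifts may fall on consecutive nights, or two courses may partly overlap. Such pairs form the edge set $E$ of a \emph{conflict graph}, and an allocation \emph{violates} an edge if one agent receives both of its ends. We want an allocation that is fair and has few violations. Our fairness criterion is \emph{envy-freeness up to one good} (EF1)~\cite{LMM04,Bud11}: whenever one agent envies another, deleting a single good from the envied bundle ends the envy.

Each goal is easy to meet separately. Letting the agents pick in turn gives an EF1 allocation, and sending each good to a random agent gives $|E|/n$ violations in expectation. But the first method ignores the graph and the second ignores the valuations. How many extra violations must be accepted if the allocation has to be EF1?

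This problem was introduced by Yoneda and Yoneda~\cite{YY26}. They showed that no extra violations are needed when the agents have identical additive valuations. For general additive valuations and constant $n$, they obtained $O(|E|^{1-1/(2n-2)})$ extra violations. This is already $O(|E|^{3/4})$ for three agents, and the exponent tends to one as agents are added.

Our main result is that the number of extra violations need not grow with the instance. It is bounded by a function of $n$ alone, whatever the graph, the valuations and the number of goods. We also prove that it can be made zero unless the conflict graph arises from a graph of bounded size by duplicating vertices.

\subsection{Related Work}

Lipton et al.~\cite{LMM04} showed that EF1 allocations exist for all monotone valuations. Their algorithm hands each good to an unenvied agent and rotates bundles around cycles of envy. Biswas and Barman~\cite{BB18} extended this method to additive valuations under cardinality constraints. They allocate a whole category of goods at a time, with the agents picking in a topological order of the envy graph.

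Conflict graphs were first studied as \emph{hard} constraints, under which every bundle must be an independent set. Chiarelli et al.~\cite{CKM23} considered max-min fairness in this model. Hummel and Hetland~\cite{HH22} showed that an instance may have conflict-free allocations of which none is EF1. Subsequent work has allowed goods to remain unallocated~\cite{IMY25}, or has restricted the degree of the graph and the number of goods~\cite{MS26}.

With \emph{soft} conflicts, all goods are allocated, the graph is arbitrary, and violations are counted. The algorithm of Yoneda and Yoneda~\cite{YY26} combines the method of Biswas and Barman with a geometric closest-points argument, and runs in linear time for constant~$n$. The leading term $|E|/n$ in their bound is optimal. The size of the error term was left unresolved.

\begin{ques}\label{q:main}
For additive valuations, must the number of violations in excess of $|E|/n$ grow with $|E|$? Is any excess needed?
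\end{ques}

Our proofs draw on several established ideas. We round a fractional solution while preserving linear equations, as in Beck and Fiala~\cite{BF81}, and we move along lines on which the objective is concave, as in the pipage rounding of Ageev and Sviridenko~\cite{AS04}. Treating each agent's most valuable goods separately is a standard way to turn a rounding error into a bound on envy; see Manurangsi and Suksompong~\cite{MS22} and Bu and Tao~\cite{BT25}. Charles et al.~\cite{CFJ13} used Ramsey's theorem to show that large graphs have many non-positive eigenvalues. Torga\v{s}ev~\cite{Tor85} showed that graphs with many distinct neighbourhoods have many negative eigenvalues. We prove the forms of these last two facts that we need.

\subsection{Our Results}

In Sections~\ref{s:alg} and~\ref{s:bound} we answer the first part of Question~\ref{q:main}.

\begin{thm}\label{thm:main}
For additive valuations and any conflict graph, there is an EF1 allocation with at most
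\[
\frac{|E|}{n}+64\,n^{10}\cdot\min\left\{\sqrt{|E|},\ 2^{6n^5}\right\}
\]
violations. It can be computed in polynomial time, with $n$ part of the input.
\end{thm}

Thus, for every fixed number of agents, the worst-case number of violations is $|E|/n+O(1)$. The constant is large and we have not tried to optimize it. The other term in the minimum has polynomial dependence on $n$, so the theorem also applies when the number of agents grows.

In Section~\ref{s:exact} we turn to the second part of the question. The \emph{neighbourhood} of a good is the set of goods that conflict with it.

\begin{thm}\label{thm:exact}
For every $n$ there is a number $T_n$ with the following property. If the conflict graph has at least $T_n$ distinct neighbourhoods then, for any $n$ additive valuations, there is an EF1 allocation with at most $|E|/n$ violations.
\end{thm}

For example, a graph of maximum degree $\Delta\ge1$ has at least $2|E|/\Delta$ non-isolated vertices, and at most $\Delta$ of them can share a neighbourhood. So the exact bound holds whenever $|E|\ge T_n\Delta^2/2$.

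We do not prove the exact bound for all graphs. We do show that if it fails for $n$ agents, then it fails on an instance with at most $(n-1)T_n$ goods (Corollary~\ref{cor:finite}).

\section{The Fair Division with Soft Conflicts Problem}\label{s:prelim}

Let $N=\{1,\dots,n\}$ be the agents and let $M$ be a set of $m$ goods. The case $n=1$ is trivial, so we assume $n\ge2$. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and values a set $S$ at $v_i(S)=\sum_{g\in S}v_i(g)$. For statements about running time, the values are rational.

A \emph{partial allocation} is a list $\mathcal A=(A_1,\dots,A_n)$ of disjoint bundles, with $A_i$ held by agent $i$. It is an \emph{allocation} if the bundles cover $M$. Write
\[
v_i^-(S)=v_i(S)-\max_{g\in S}v_i(g)
\]
for the value of $S$ without its best good, with $v_i^-(\emptyset)=0$. Then $\mathcal A$ is \emph{EF1} if $v_i(A_i)\ge v_i^-(A_h)$ for all agents $i$ and $h$.

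The conflict graph is a simple graph $G=(M,E)$, and $\Gamma(g)$ denotes the neighbourhood of $g$. We write $e(S)$ for the number of edges inside a set $S$, and $e(S,S')$ for the number of edges between disjoint sets $S$ and $S'$. The number of violations in $\mathcal A$ is $\sum_i e(A_i)$. It is unaffected by permuting the bundles among the agents.

No guarantee below $|E|/n$ is possible in general~\cite{YY26}. Take a star with $sn$ leaves, and let every agent value each leaf at $1$ and the centre at $0$. An EF1 allocation places exactly $s$ leaves in each bundle, so the bundle containing the centre violates $s=|E|/n$ edges.

\subsection{Deficits and the Envy Graph}

Our algorithm passes through partial allocations that are not EF1, so we need to measure how far they fall short. The \emph{deficit} of agent $i$ is
\[
\delta_i=\max\Big\{0,\ \max_{h\in N}v_i^-(A_h)-v_i(A_i)\Big\}.
\]
A partial allocation is EF1 exactly when every deficit is zero.

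The \emph{envy graph} has vertex set $N$ and an arc $(i,h)$ whenever $v_i(A_h)>v_i(A_i)$. The following lemma is due to Lipton et al.

\begin{lem}[\cite{LMM04}]\label{lem:cycles}
The bundles of any partial allocation can be permuted, in polynomial time, so that the envy graph becomes acyclic and no deficit increases.
\end{lem}
\begin{proof}
Given a directed cycle, let each agent on it take the bundle of its successor. The collection of bundles is unchanged and no agent loses value, so no deficit increases. Each agent on the cycle now envies fewer bundles, and each other agent envies the same bundles as before. The number of arcs therefore falls, and fewer than $n^2$ such rotations remove all cycles.
\end{proof}

Now suppose the envy graph is acyclic. Call a set $U$ of agents \emph{closed} if no agent outside $U$ envies an agent in $U$. Let $P$ be a pool of at least $|U|$ unallocated goods. In a \emph{round for $U$}, the agents of $U$ each take one most valuable remaining good from $P$. They do so in an order where $i$ precedes $h$ whenever $(i,h)$ is an arc at the start of the round.

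For $U=N$, this is the step used by Biswas and Barman~\cite{BB18} to preserve EF1. With a smaller set $U$, the same step can also repair a failure of EF1.

\begin{lem}\label{lem:round}
Consider a round for a closed set $U$, in which each agent $h\in U$ takes the good $g_h$.
\begin{enumerate}[noitemsep]
\item[(a)] No deficit increases.
\item[(b)] If $i\in U$ envies no agent of $U$ at the start of the round, then its deficit falls from $\delta_i$ to at most $\max\{0,\delta_i-v_i(g_i)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix agents $i\ne h$ and follow the difference $v_i^-(A_h)-v_i(A_i)$ through the round. There are three cases.
\begin{itemize}
\item[(i)] \emph{$h\notin U$.} The bundle of $h$ does not change. The difference falls by $v_i(g_i)$ if $i\in U$, and otherwise stays the same.
\item[(ii)] \emph{$h\in U$ and $i$ does not envy $h$.} Then $v_i^-(A_h\cup\{g_h\})\le v_i(A_h)\le v_i(A_i)$, so the new difference is at most zero.
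\item[(iii)] \emph{$h\in U$ and $i$ envies $h$.} As $U$ is closed, $i$ belongs to $U$ and picks before $h$. Hence $v_i(g_i)\ge v_i(g_h)$. Since $v_i^-(A_h\cup\{g_h\})\le v_i^-(A_h)+v_i(g_h)$, the difference does not increase.
\end{itemize}
This proves (a). Under the hypothesis of (b), case (iii) cannot occur, and (b) follows.
\end{proof}

For an agent $i$, let $U(i)$ consist of $i$ and every agent with a directed path to $i$. This set is closed. Moreover, $i$ envies nobody in $U(i)$, because the envy graph is acyclic. So a round for $U(i)$ helps agent $i$ at no cost to the deficit of any other agent.

\section{An Allocation Algorithm with a Reserve}\label{s:alg}

The algorithm first sets aside a few valuable goods. It divides the others into $n$ bundles that have few violations and that every agent regards as nearly equal. It then uses the goods it set aside to remove the deficits.

Let the \emph{list} of agent $i$ consist of its $2n^4$ most valuable goods, with ties broken arbitrarily, or of all goods if $m<2n^4$. The \emph{reserve} $R$ is the union of the lists, so $|R|\le2n^5$. Put $M'=M\setminus R$ and $\mu_i=\max_{g\in M'}v_i(g)$, with $\mu_i=0$ if $M'$ is empty.

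We will have no control over where the reserved goods end up. We therefore spread the neighbours of each reserved good evenly among the bundles. To this end, define the \emph{test vectors} in $\mathbb R^{M'}$ to be
\begin{itemize}[noitemsep]
\item the restriction of $v_i$ to $M'$, for each $i\in N$, and
\item the indicator vector of $\Gamma(r)\cap M'$, for each $r\in R$.
\end{itemize}
Their number is at most $K:=3n^5$.

A \emph{fractional partition} $x$ gives each good $g\in M'$ non-negative shares $x_{g1},\dots,x_{gn}$ that sum to one. A good is \emph{split} if at least two of its shares are positive. We call $x$ \emph{even} if
\[
\sum_{g\in M'}a(g)\,x_{gj}=\frac1n\sum_{g\in M'}a(g)\qquad\text{for every test vector $a$ and every $j$.}
\]
The \emph{conflict value} of $x$ is
\[
F(x)=\sum_{\substack{\{g,g'\}\in E\\ g,g'\in M'}}\ \sum_{j=1}^n x_{gj}\,x_{g'j}.
\]
The \emph{uniform} partition, in which every share is $1/n$, is even and has conflict value $e(M')/n$.

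The algorithm starts from an even fractional partition $x^0$, which is the uniform one except in Section~\ref{s:exact}. It converts $x^0$ into an even fractional partition $x$ with at most $2Kn^2$ split goods and almost no increase in conflict value. That step is the subject of Section~\ref{s:bound}. The remaining steps, shown in Algorithm~\ref{alg:main}, are analyzed in this section.

\begin{algorithm}[ht]
Compute the reserve $R$ and take an even fractional partition $x^0$ of $M'$\;
Convert $x^0$ into an even $x$ with at most $2Kn^2$ split goods (Lemma~\ref{lem:walk})\;
Round $x$ to a partition $B_1,\dots,B_n$ of $M'$ (Lemma~\ref{lem:lp})\;
$A_i\gets B_i$ for all $i\in N$; $P\gets R$\;
\While{$P\ne\emptyset$}{
 Permute the bundles so that the envy graph is acyclic (Lemma~\ref{lem:cycles})\;
 Let $i$ be an agent with positive deficit or, if there is none, an unenvied agent\;
 Play a round for $U(i)$ and delete the chosen goods from $P$\;
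}
\caption{Few-Violations Algorithm}\label{alg:main}
\end{algorithm}

\subsection{The Bundles Are Nearly Equal}

Let $x$ be an even fractional partition. Let $W$ be its set of split goods, and let $C_j$ be the set of goods $g$ with $x_{gj}=1$.

\begin{lem}\label{lem:lp}
A partition $B_1,\dots,B_n$ of $M'$ with $C_j\subseteq B_j$ for all $j$ can be found in polynomial time such that
\begin{enumerate}[noitemsep]
\item[(a)] $|v_i(B_j)-v_i(M')/n|\le n^2\mu_i$ for all $i$ and $j$, and
\item[(b)] among the edges inside $M'$ with at most one end in $W$, at most $F(x)$ are violated.
\end{enumerate}
\end{lem}
\begin{proof}
For $g\in W$ let $c_{gj}=|\Gamma(g)\cap C_j|$. Consider the linear program that minimizes $\sum_{g\in W}\sum_j c_{gj}y_{gj}$ over $y\ge0$ subject to
\[
\sum_{j=1}^n y_{gj}=1\quad\forall g\in W,
\qquad\quad
\sum_{g\in W}v_i(g)\,y_{gj}=\sum_{g\in W}v_i(g)\,x_{gj}\quad\forall i,j.
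\]
The restriction of $x$ to $W$ is feasible. An optimal vertex $y$ has at most $|W|+n^2$ positive entries, so it splits at most $n^2$ goods. Start with $B_j=C_j$, and put each $g\in W$ into a bundle $j$ that minimizes $c_{gj}$ among those with $y_{gj}>0$.

Under $y$, each bundle is worth exactly $v_i(M')/n$ to agent $i$, because $x$ is even. Rounding a split good changes this by at most $\mu_i$, which gives (a). The rounding does not increase the objective. So the number of violated edges counted in (b) is at most
\[
\sum_{j=1}^n e(C_j)+\sum_{g\in W}\sum_{j=1}^n c_{gj}\,x_{gj}\ \le\ F(x).\qedhere
\]
\end{proof}

\subsection{The Reserve Removes Every Deficit}

\begin{lem}\label{lem:ef1}
Every round of Algorithm~\ref{alg:main} can be played, and its output is an EF1 allocation.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:lp}(a), each agent enters the loop with $\delta_i\le2n^2\mu_i$. By Lemmas~\ref{lem:cycles} and~\ref{lem:round}(a), no deficit ever increases. In particular, an agent with $\mu_i=0$ always has deficit zero. The integer
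\[
\Phi=\sum_{i:\,\mu_i>0}\left\lceil\frac{\delta_i}{\mu_i}\right\rceil
\]
starts at no more than $2n^3$ and never increases. We show by induction that, as long as $\Phi>0$, the pool suffices for another round and that round decreases $\Phi$.

Suppose that $t$ such rounds have been played and that $\delta_i>0$. Then $t<2n^3$. Also $\mu_i>0$, so the list of agent $i$ has exactly $2n^4$ goods, each worth at least $\mu_i$ to that agent. Before any pick in the next round, at most $tn+n-1<2n^4$ goods have left the pool. So a good from this list is available at every pick. Hence the round for $U(i)$ can be played, and agent $i$ takes a good worth at least $\mu_i$. By Lemma~\ref{lem:round}(b), $\Phi$ decreases.

Thus $\Phi$ reaches zero. Every later round is for a single unenvied agent, needs one good, and keeps all deficits at zero.
\end{proof}

We can now count violations in terms of $x$.

\begin{clm}\label{clm:count}
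The output of Algorithm~\ref{alg:main} has at most $F(x)+e(R,M')/n+e(R\cup W)$ violations.
\end{clm}
\begin{proof}
Each final bundle consists of one set $B_j$ and some reserved goods. Every edge is of one of three kinds. First, there are $e(R\cup W)$ edges inside $R\cup W$, and we count them all as violated. Second, there are the edges inside $M'$ with at most one end in $W$. By Lemma~\ref{lem:lp}(b), at most $F(x)$ of these are violated. Third, there are the edges between $R$ and $M'\setminus W$. If $r\in R$ joins $B_j$, then the number of violated edges of this kind at $r$ is
\[
|\Gamma(r)\cap C_j|\ \le\ \sum_{g\in\Gamma(r)\cap M'}x_{gj}\ =\ \frac{|\Gamma(r)\cap M'|}{n},
\]
since $x$ is even. Summing over $r$ gives at most $e(R,M')/n$.
\end{proof}

\section{The Number of Extra Violations Is Bounded}\label{s:bound}

It remains to reduce the number of split goods while keeping the partition even. Were $F$ linear, we could simply move to a vertex of the polytope of even partitions. But $F$ is quadratic, and a small loss at each of many steps would add up to an error that grows with $m$. We will show that nothing need be lost until the number of split goods is bounded in terms of $n$.

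\subsection{Directions of Low Curvature}

Fix two bundles $j\ne l$ and a vector $d\in\mathbb R^{M'}$ orthogonal to every test vector. For a real number $\alpha$, let $x(\alpha)$ be obtained from $x$ by setting
\[
x_{gj}(\alpha)=x_{gj}+\alpha d_g
\qquad\text{and}\qquad
x_{gl}(\alpha)=x_{gl}-\alpha d_g
\qquad\text{for all }g\in M'.
\]
We call this an \emph{exchange along $d$}. If $x$ is even and no share becomes negative, then $x(\alpha)$ is again an even fractional partition. Let $Q$ be the adjacency matrix of $G[M']$, and let $\|\cdot\|$ be the Euclidean norm. Expanding, we find
\begin{align}
F(x(\alpha))&=F(x)+\alpha\beta+\alpha^2\,d^{\top}Qd,\label{eq:F}\\
\|x(\alpha)\|^2&=\|x\|^2+\alpha\gamma+2\alpha^2\|d\|^2,\label{eq:norm}
\end{align}
where $\beta$ and $\gamma$ do not depend on $\alpha$. We therefore want $d^\top Qd$ to be small.

Recall the bound of Erd\H{o}s and Szekeres~\cite{ES35}: a graph with at least $\binom{a+b-2}{a-1}$ vertices has a clique of size $a$ or an independent set of size $b$. In particular, a graph with at least $4^{K+1}$ vertices has a clique or an independent set of size $K+2$.

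\begin{lem}\label{lem:curve}
Let $S\subseteq M'$ have size $s>2K$. Let $V$ be the space of vectors that are supported on $S$ and orthogonal to every test vector.
\begin{enumerate}[noitemsep]
\item[(a)] Some non-zero $d\in V$ satisfies $d^\top Qd\le\frac{2}{s}\sqrt{2K\,e(S)}\cdot\|d\|^2$.
\item[(b)] If $s\ge4^{K+1}$, then some non-zero $d\in V$ satisfies $d^\top Qd\le0$.
\end{enumerate}
In each case, such a vector with integer entries can be found in polynomial time.
\end{lem}
\begin{proof}
(a) The space $V$ has codimension $k\le K$ in $\mathbb R^S$. Take an orthonormal basis $u_1,\dots,u_s$ of $\mathbb R^S$ whose first $s-k$ members span $V$. In this basis, as in the standard one, the adjacency matrix of $G[S]$ has trace zero and its squared entries sum to $2e(S)$. By the Cauchy--Schwarz inequality,
\[
\sum_{t=1}^{s-k}u_t^\top Qu_t\ =\ -\sum_{t=s-k+1}^{s}u_t^\top Qu_t\ \le\ \sqrt{2K\,e(S)}.
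\]
The left side has more than $s/2$ terms, so one of $u_1,\dots,u_{s-k}$ has the required property. The argument applies to every orthogonal basis of $V$. It therefore suffices to compute a rational orthogonal basis and try each member.

(b) Let $Z\subseteq S$ be a clique or an independent set of size $K+2$. There is a non-zero vector $d$ supported on $Z$ that is orthogonal to the test vectors and satisfies $\sum_g d_g=0$, since these are at most $K+1$ homogeneous equations. If $Z$ is independent then $d^\top Qd=0$. If $Z$ is a clique then
\[
d^\top Qd=\Big(\sum_g d_g\Big)^2-\|d\|^2<0.
\]
Thus the quadratic form is not positive definite on $V$. Symmetric Gaussian elimination, applied in a rational basis of $V$, meets a non-positive pivot and so yields a suitable rational vector.

In both cases we finish by clearing denominators.
\end{proof}

\subsection{Only the Last Phases Incur a Cost}

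Set
\[
\rho=\min\left\{\sqrt{2|E|},\ 2^{2K+1}\right\}.
\]

\begin{lem}\label{lem:walk}
For every even fractional partition $x^0$, there is an even fractional partition $x$ with at most $2Kn^2$ split goods such that
\[
F(x)\le F(x^0)+(2K+1)\sqrt K\,n^2\rho.
\]
If $x^0$ is rational, then $x$ can be computed in polynomial time.
\end{lem}
\begin{proof}
Begin with $x=x^0$ and let $f$ denote the current number of split goods. While $f>2Kn^2$, we say that the process is in \emph{phase $p$} if
\[
2^{p-1}n^2<f\le2^pn^2.
\]
Note that $2^p>2K$, and in particular $p\ge1$. Define
\[
\kappa_p=\begin{cases}\sqrt K\,\rho/2^p&\text{if }p\le2K+1,\\ 0&\text{if }p\ge2K+2.\end{cases}
\]

We describe one step in phase $p$. Each split good has positive shares in some pair of bundles, and there are fewer than $n^2/2$ pairs. So there are bundles $j\ne l$ and a set $S$ of exactly $2^p$ goods with positive shares in both. Lemma~\ref{lem:curve} gives a non-zero vector $d$, supported on $S$ and orthogonal to the test vectors, with
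\begin{equation}\label{eq:kappa}
d^\top Qd\le2\kappa_p\|d\|^2.
\end{equation}
Indeed, for $p\ge2K+2$ this is part (b). For $p\le2K+1$ it follows from part (a), because $\sqrt{2e(S)}\le\min\{\sqrt{2|E|},|S|\}\le\rho$.

Consider the exchange along $d$ between bundles $j$ and $l$. The values of $\alpha$ for which all shares are non-negative form a closed bounded interval with $0$ in its interior. By \eqref{eq:F}, \eqref{eq:norm} and \eqref{eq:kappa}, the function
\[
\alpha\ \mapsto\ F(x(\alpha))-\kappa_p\|x(\alpha)\|^2
\]
is concave. At one endpoint of the interval it is therefore no larger than at $0$. We move to that endpoint.

Each step turns a positive share into zero, and no zero share is ever changed. Hence there are at most $mn$ steps, $f$ never increases, and the steps of each phase are consecutive.

Throughout phase $p$, the quantity $F(x)-\kappa_p\|x\|^2$ does not increase. Only goods that were split at the start of the phase are affected. There are at most $2^pn^2$ of them, and each contributes between $0$ and $1$ to $\|x\|^2$. So over the entire phase, $F$ rises by at most $\kappa_p2^pn^2$. This is $\sqrt K\,n^2\rho$ for each of the at most $2K+1$ phases with $p\le2K+1$, and zero for all other phases. The bound follows.

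For the running time, it remains to check that the numbers stay small. Each direction $d$ is an integer vector of polynomial bit length, computed from $S$ and the instance alone. If the shares have a common denominator $D$ before a step, then they have a common denominator $D|d_g|$ after it, where $g$ is a good whose share has become zero. Thus each of the at most $mn$ steps adds polynomially many bits.
\end{proof}

We now combine the estimates. We allow an arbitrary starting point, as this will be needed in the next section.

\begin{lem}\label{lem:total}
Started from an even fractional partition $x^0$, Algorithm~\ref{alg:main} outputs an EF1 allocation with at most
\[
F(x^0)+\frac{e(R,M')}{n}+64\,n^{10}\cdot\min\left\{\sqrt{|E|},\ 2^{6n^5}\right\}
\]
violations.
\end{lem}
\begin{proof}
The output is EF1 by Lemma~\ref{lem:ef1}. Put $z=3Kn^2$. Then $|R\cup W|\le K+2Kn^2\le z$ and $z\le3K^2\le2^{2K+1}$. Hence
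\[
e(R\cup W)\ \le\ \min\{|E|,z^2\}\ \le\ z\cdot\min\{\sqrt{|E|},z\}\ \le\ 3Kn^2\rho.
\]
By Claim~\ref{clm:count} and Lemma~\ref{lem:walk}, the number of violations exceeds $F(x^0)+e(R,M')/n$ by at most
\[
\big((2K+1)\sqrt K+3K\big)n^2\rho\ \le\ 6K^{3/2}n^2\rho\ \le\ 32\,n^{10}\rho.
\]
Finally, $\rho\le2\min\{\sqrt{|E|},2^{6n^5}\}$.
\end{proof}

For the uniform partition we have $F(x^0)=e(M')/n$, and $e(M')+e(R,M')\le|E|$. Every step of the algorithm takes polynomial time. This proves the main theorem.

\begin{mainagain}
For additive valuations and any conflict graph, there is an EF1 allocation with at most $|E|/n+64\,n^{10}\min\{\sqrt{|E|},2^{6n^5}\}$ violations. It can be computed in polynomial time, with $n$ part of the input.\qed
\end{mainagain}

\section{Removing the Error Term}\label{s:exact}

The error in Lemma~\ref{lem:total} is at most $c_n:=64\,n^{10}2^{6n^5}$. Since this is a constant, it is cancelled by any starting partition that beats the uniform one by a sufficiently large constant. We construct such a partition from small induced subgraphs on which the curvature is strictly negative.

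Call a graph a \emph{gadget} if it is either
\begin{itemize}[noitemsep]
\item a clique on $K+2$ vertices, or
\item a bipartite graph with $K+1$ vertices on each side and a non-singular biadjacency matrix.
\end{itemize}
The adjacency matrix of a gadget has $K+1$ negative eigenvalues, counted with multiplicity. For the clique they all equal $-1$. For the bipartite graph they are the negatives of the singular values of the biadjacency matrix. For a given $n$ there are finitely many gadgets, so there is an $\eta_n>0$ such that every negative eigenvalue of every gadget is at most $-\eta_n$.

The next lemma is a version of the theorem of Torga\v{s}ev~\cite{Tor85}.

\begin{lem}\label{lem:gadget}
There is a number $t_n$ such that every graph with at least $t_n$ distinct neighbourhoods contains a gadget as an induced subgraph.
\end{lem}
\begin{proof}
Let $b=4^{K+1}$. Choose $t_n$ so that every graph on $t_n$ vertices has a clique of size $K+2$ or an independent set of size $2^b$. We may assume that our graph has no clique of size $K+2$. It then has an independent set $I$ of $2^b$ vertices with pairwise distinct neighbourhoods.

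Consider the rows of the adjacency matrix indexed by $I$. A zero-one matrix of rank $r$ has at most $2^r$ distinct rows, since a row is determined by its entries in $r$ columns that span the column space. Our submatrix therefore has $b$ linearly independent columns. The columns indexed by $I$ are zero, so these $b$ columns belong to vertices outside $I$. Among those vertices there is no clique of size $K+2$, and hence there is an independent set $Y$ of size $K+1$.

The columns indexed by $Y$ are linearly independent. So some set $X\subseteq I$ of $K+1$ rows forms a non-singular matrix with them, and $X\cup Y$ induces a gadget.
\end{proof}

Each gadget lowers the conflict value by a fixed amount, whatever the valuations.

\begin{clm}\label{clm:gain}
If $G[M']$ contains $q$ vertex-disjoint induced gadgets, then there is an even fractional partition $x^0$ with
\[
F(x^0)\le\frac{e(M')}{n}-\frac{q\,\eta_n}{n^2}.
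\]
\end{clm}
\begin{proof}
Start from the uniform partition and treat the gadgets one at a time. The eigenvectors of the current gadget with negative eigenvalues span a space of dimension $K+1$. This space contains a non-zero vector $d$ that, extended by zeros, is orthogonal to every test vector. Scale it so that $\max_g|d_g|=1$. As the gadget is induced,
\[
d^\top Qd\ \le\ -\eta_n\|d\|^2\ \le\ -\eta_n.
\]
The gadgets are disjoint, so every share of every good in the current gadget is still $1/n$. Hence the exchange along $d$ between bundles $1$ and $2$ is feasible for both $\alpha=1/n$ and $\alpha=-1/n$. Choose the sign that makes $\alpha\beta\le0$ in \eqref{eq:F}. The partition remains even and $F$ falls by at least $\eta_n/n^2$.
\end{proof}

\begin{exactagain}
For every $n$ there is a number $T_n$ with the following property. If the conflict graph has at least $T_n$ distinct neighbourhoods then, for any $n$ additive valuations, there is an EF1 allocation with at most $|E|/n$ violations.
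\end{exactagain}
\begin{proof}
Let
\[
q=\left\lceil n^2c_n/\eta_n\right\rceil,\qquad w=K+q(2K+2),\qquad T_n=w+2^wt_n.
\]
Suppose at most $w$ vertices are deleted from $G$. The surviving vertices have at least $T_n-w$ distinct neighbourhoods in $G$, and at most $2^w$ of these neighbourhoods can agree on the surviving vertices. So the remaining graph has at least $t_n$ distinct neighbourhoods.

The reserve has at most $K$ goods and a gadget has at most $2K+2$. We can therefore delete $R$ and apply Lemma~\ref{lem:gadget} $q$ times, deleting each gadget as it is found. Claim~\ref{clm:gain} now gives an even fractional partition with $F(x^0)\le e(M')/n-c_n$. By Lemma~\ref{lem:total}, there is an EF1 allocation with at most
\[
\frac{e(M')}{n}-c_n+\frac{e(R,M')}{n}+c_n\ \le\ \frac{|E|}{n}
\]
violations.
\end{proof}

A graph with few distinct neighbourhoods may still be very large. In that case, however, most of its goods can be allocated in full rounds with no excess at all.

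\begin{cor}\label{cor:finite}
Fix $n$. Suppose every instance with $n$ agents and at most $(n-1)T_n$ goods has an EF1 allocation that violates at most a $1/n$ fraction of its edges. Then so does every instance with $n$ agents.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:exact}, we may assume that $G$ has fewer than $T_n$ distinct neighbourhoods. Group the goods by neighbourhood; each group is an independent set. Cut each group into blocks of exactly $n$ goods and a remainder of at most $n-1$ goods. The union $H$ of the remainders has at most $(n-1)T_n$ goods. By hypothesis, it has an EF1 allocation with at most $e(H)/n$ violations.

Now add the blocks one by one. For each block, apply Lemma~\ref{lem:cycles} and play a round for $N$ with the block as the pool. By Lemma~\ref{lem:round}(a), the partial allocation stays EF1. Suppose the common neighbourhood of the block contains $a$ goods that are already allocated. The block then adds $na$ edges to the graph on the allocated goods. Each bundle receives exactly one good of the block, so exactly $a$ of these edges are violated. The violated fraction thus remains at most $1/n$.
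\end{proof}

\end{document}
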